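\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{defn}{Definition}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fm}{\mathfrak m}
\newcommand{\bx}{\mathbf x}
\newcommand{\val}{\operatorname{val}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title{Chow semistable limits: hypersurfaces of every degree\\ and unbounded base change}
\author{Claude}
\date{Autonomous unpublished manuscript}
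\maketitle

\begin{abstract}
For every $n\ge2$ and $d\ge n+3$ we give a family of smooth hypersurfaces of degree $d$ in $\PP^{n+1}$ with no asymptotically Chow semistable limit. This is the whole canonically polarized range; Wang and Xu treated $n=2$, $d>30$. We then show that in every dimension $n\ge300$ the failure cannot always be repaired by changing the polarization of the limit: there is a family whose $r$-canonical embeddings acquire a Chow semistable limit only after a base change whose degree tends to infinity with $r$.
\end{abstract}

\tableofcontents

\section{Introduction}

Varieties are defined over $\CC$. A canonically polarized manifold is Chow stable in its $r$-canonical embedding for all large $r$, by the work of Mumford, Gieseker and Donaldson \cite{Mum,Gie,Don}. Geometric invariant theory (GIT) therefore gives one compactification of the moduli space for each large $r$. For curves the boundary consists of the Deligne--Mumford stable curves, whatever $r\ge5$ is. Koll\'ar asked whether the boundary objects also become independent of $r$ in higher dimension.

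Wang and Xu \cite{WX} showed that they do not. Their examples include surfaces of degree $d>30$ in $\PP^3$, whose KSBA-stable limits have a point violating Mumford's bound on multiplicities. This local obstruction goes back to \cite{Mum,SB} and has since been studied systematically by Ma and Smirnov \cite{MS}.

Two questions remain. The first concerns smaller degrees and higher dimensions. The second is whether the failure lies only in the choice of polarization. The theorem of \cite{WX} concerns the powers of one line bundle on the limit. For weighted pointed curves it applies, and yet a single limit curve is Chow semistable for all large $r$ once its polarization is twisted by components (see \cite{LW} and \cite[\S4.1]{WX}).

\begin{defn}
Let $\cX^\circ\to B^\circ=B\setminus\{b_0\}$ be a family of canonically polarized manifolds over a punctured smooth curve. A {\em filling} is a flat projective extension over $B$. A polarized scheme $(Y,L)$ is {\em weakly asymptotically Chow semistable} if $(Y,L^{\otimes j})$ is Chow semistable for infinitely many $j$. We write $m(r)$ for the least ramification index at $b_0$ of a base change after which the $r$-canonically embedded family has a Chow semistable limit.
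\end{defn}

The number $m(r)$ is finite for large $r$, by semistable replacement \cite[5.3]{Mum}.

\begin{thm}\label{t-hyper}
Let $n\ge2$ and $d\ge n+3$. There is a family $\cX^\circ\to B^\circ$ of smooth hypersurfaces of degree $d$ in $\PP^{n+1}$ with the following property. For every $r$ divisible by $n+2$, and after any finite base change, no polarized filling of $(\cX^\circ,\omega^{\otimes r})$ has a weakly asymptotically Chow semistable special fiber.
\end{thm}

The range is optimal: for $d\le n+2$ the canonical bundle is not ample, and for $n=1$ the statement is false. In particular quintic surfaces have no asymptotic GIT compactification.

\begin{thm}\label{t-base}
For every $n\ge300$ there is a family of canonically polarized manifolds of dimension $n$ over a punctured curve for which $m(r)\to\infty$ as $r\to\infty$.
\end{thm}

Fix any base change of this family and any filling $\pi\colon\cY\to B'$. Then, for all but finitely many $r$, there is \emph{no} relatively very ample extension $\cL$ of $\omega^{\otimes r}$ to $\cY$ for which the special fiber is Chow semistable in $\PP(\pi_*\cL)$. So the remedy available for curves fails. We do not know whether Theorem \ref{t-base} holds for $2\le n<300$, and we do not determine the isomorphism classes of the semistable limits.

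The families in Theorem \ref{t-base} are cyclic quotients of complete intersections. Fix $n\ge3$, an odd prime $N$, nonzero residues $a_1,\dots,a_n$ modulo $N$, and a positive multiple $\kappa$ of $N$. Let $G=\ZZ/N$ act on the coordinates $x_i,y_i,z$ of $\PP^{2n}$ with weights $a_i,-a_i,0$. For a multiple $d\ge\kappa$ of $N$, choose general invariant forms $P_1,\dots,P_n$ of degree $d$ in the ideal $(x,y)^\kappa$, and put
\begin{equation}\label{family}
F_i=z^{d-2}x_iy_i-tz^d+P_i,\qquad
\tilde\cX=\{F_1=\dots=F_n=0\},\qquad \cX=\tilde\cX/G .
\end{equation}
Let $M=\{u\in\ZZ^n:\sum a_iu_i\equiv0 \bmod N\}$. Its dual is $M^*=\ZZ^n+\ZZ\cdot\frac1N(a_1,\dots,a_n)$. Our main technical result bounds the GIT height $h$ of Section \ref{s-height}, normalized to vanish on $\cX$.

\begin{thm}\label{t-main}
Assume that every nonzero vector of $M^*$ has Euclidean length at least $1$, and that $d$ is large in terms of $n,N,a_i,\kappa$. Then for each fixed $m$,
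$$\inf_\Lambda h(\Lambda)\ \ge\ -o\big(r^{(n-1)/2}\big)\qquad(r\to\infty),$$
where $\Lambda$ runs over the $\CC[[t^{1/m}]]$-lattices of $r$-canonical forms on the generic fiber of $\cX$.
\end{thm}

Both Theorem \ref{t-hyper} and Theorem \ref{t-base} rest on the principle, used in \cite{WX}, that a semistable limit minimizes the height. In Theorem \ref{t-hyper} the KSBA limit has two components, and twisting by one of them lowers the height. This is a global obstruction, analogous to the basic inequality for curves in \cite{LW}, and it needs no point of large multiplicity.

For Theorem \ref{t-main} we use Frobenius powers to localize the height at the singular point of the special fiber; compare their use for Lech's inequality in \cite{HMQS}. What remains is the difference between a sum over $M$ and an integral, as for Chow weights of toric varieties \cite{Ono}. Over a fixed base the function involved is asymptotically piecewise affine, and the hypothesis on $M^*$ controls its creases.

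When the base may vary, strictly convex functions are allowed too. Such a function lies strictly below the convex envelope of its values on $M$. This gap is familiar from totally degenerate abelian varieties (see \cite{Go}). In large dimension it lowers the height by a positive multiple of $r^{(n-1)/2}$, and Theorem \ref{t-base} follows.

\medskip
\noindent{\bf Notation and conventions.}
We put $R_m=\CC[[\tau]]$ with $\tau=t^{1/m}$, and normalize the valuation by $\val(t)=1$. For $u\in\RR^n$ we write $|u|$ for the Euclidean norm and $\|u\|=\sum|u_i|$. The symbol $\lceil a\rceil_m$ means $a$ rounded up to $\frac1m\ZZ$, and $a_+=\max(a,0)$. Results of \cite{WX} are numbered as in the arXiv version.

\section{GIT height}\label{s-height}

We recall the height of \cite{Wa,WX} in a local form. See also \cite{Zh,Fa}.

\subsection{The height of a lattice}

Let $\cX$ be flat and projective over $R_1$, with smooth generic fiber $X$ of dimension $n$ and normal connected special fiber. Let $\cL$ be relatively very ample, and put $L=\cL|_X$ and $\Lambda_0=H^0(\cX,\cL)$. We keep these letters after base change to $R_m$.

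An $R_m$-lattice $\Lambda\subset H^0(X,L)$ is \emph{semistable} if the closure of $X$ in $\PP(\Lambda)$ has Chow semistable special fiber. Multiplying by a power of $\tau$, we may assume $\Lambda\subset\Lambda_0$. We call $\Lambda$ \emph{normalized} if moreover $\Lambda\not\subset\tau\Lambda_0$.

Let $I$ be the base ideal of $\Lambda$, and let $\cO(-D)$ be its inverse image on the normalized blow-up. Then $D$ lies in the special fiber and $\cL-D$ is globally generated. Put
$$\ell(\Lambda)=\frac1m\dim\Lambda_0/\Lambda,\qquad
e(\Lambda)=\frac1{m\,n!}\int_0^1D\cdot(\cL-sD)^n\,ds,$$
$$h(\Lambda)=\ell(\Lambda)-\lambda\, e(\Lambda),\qquad \lambda=\frac{n!\,h^0(X,L)}{L^n}.$$
These numbers are unchanged by base change, and $h(\tau\Lambda)=h(\Lambda)$. If $I$ is supported at a point, then $m(n+1)!\,e(\Lambda)$ is its Hilbert--Samuel multiplicity.

\subsection{Semistable limits minimize the height}

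\begin{prop}[{cf. \cite[\S2.3]{WX}}]\label{p-min}
A semistable lattice minimizes $h$ among all lattices over all the rings $R_m$.
\end{prop}

\begin{proof}
We may compare lattices over the same ring. The Chow form of $X$ is a polynomial $\mathrm{Ch}(s_0,\dots,s_n)$ of degree $L^n$ in each $s_i\in H^0(X,L)$. Scale it to be primitive on $\Lambda_0$. It then expresses the Deligne pairing $\langle s_0,\dots,s_n\rangle$ in terms of a generator of $\cL^{\langle n+1\rangle}$ (see \cite{Zh}). General $s_i\in\Lambda$ give a generator of $(\cL-D)^{\langle n+1\rangle}$, so the least valuation of $\mathrm{Ch}$ on $\Lambda$ is $(n+1)!\,e(\Lambda)$.

Let $\mathrm{Ch}_\Lambda$ be the primitive multiple of $\mathrm{Ch}$, written in a basis of $\Lambda$. For an $\mathrm{SL}$-invariant $P$ of degree $b>0$ we get
$$\val P(\mathrm{Ch}_\Lambda)=\val P(\mathrm{Ch}_{\Lambda_0})+\frac{b(n+1)L^n}{h^0(X,L)}\,h(\Lambda).$$
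The left side is always nonnegative. If $\Lambda$ is semistable, it vanishes for some $P$.
\end{proof}

A flat projective family $\cY\to B$ is \emph{KSBA-stable} if $K_\cY$ is $\mathbb Q$-Cartier and relatively ample, and $(\cY,\cY_b)$ is log canonical for every $b$. This property is preserved by finite base change. For Theorem \ref{t-hyper} we use the following criterion.

\begin{thm}[{\cite[Theorems 2 and 3]{WX}}]\label{t-WX}
Let $\cY\to B$ be KSBA-stable, with $rK_\cY$ Cartier and with asymptotically Chow semistable fibers over $B^\circ$. If $(\cY_{b_0},rK_\cY|_{\cY_{b_0}})$ is not weakly asymptotically Chow semistable, then neither is the special fiber of any polarized filling of $(\cY,rK_{\cY/B})|_{B^\circ}$.
\end{thm}

\section{Heights over a fixed base}\label{s-fixed}

In this section we prove Theorem \ref{t-main}. The letter $C$ denotes positive constants depending only on $n,N,a_i,\kappa$. It is essential that they do not depend on $d$, $r$, $m$ or the lattice.

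\subsection{The family}\label{ss-family}

Regard \eqref{family} as a family over $R_m$. Let $o$ be the point $x=y=0$ of the special fiber of $\tilde\cX$. The ideal sheaf $\fm=(x,y)$ is supported at $o$, and $t\in\fm^2$ there.

\begin{lem}\label{l-family}
The generic fiber of $\tilde\cX$ is smooth. The special fiber is normal, connected, and smooth away from $o$. The group $G$ acts freely away from $o$. The ideal sheaf generated by the $n\times n$ minors of $\partial F/\partial(x,y,z)$ contains $\fm^c$, with $c$ independent of $d$ and $m$.
\end{lem}

\begin{proof}
The $P_i$ move in a linear system containing all $x_j^d$ and $y_j^d$, so its only base point is $x=y=0$. By Bertini's theorem the fiber over $t=1$ is smooth, and the fiber over $t=0$ is smooth away from $o$. The latter is a complete intersection of dimension $n\ge3$, hence normal and connected.

Since $a_i\ne-a_i$, the other fixed points of $G$ form linear subspaces of $\{z=0\}$ of dimension less than $n$. General $P_1,\dots,P_n$ have no common zero on them.

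For $m=1$ and $d=\kappa$, the ideal of minors has some finite colength $c$ at $o$. For larger $d$ the forms $z^{d-\kappa}P_i$ give the same germ, so by semicontinuity general forms give colength at most $c$. Hence the ideal contains $\fm^c$, and this persists under base change.
\end{proof}

The $F_i$ are invariant and $G$ acts with determinant one. So $\cO(1)$ descends to $\cX$, and the generic fiber $X$ of $\cX$ is a manifold with $\omega_X=\cO(nd-2n-1)$. Put
$$S=R_m[x,y,z],\qquad A=S/(F_1,\dots,F_n),\qquad k=r(nd-2n-1).$$
We apply Section \ref{s-height} to $\cL=\cO(k)$. Then $\Lambda_0=A_k^G$, and Riemann--Roch gives
\begin{equation}\label{lambda}
\lambda=1-\frac n{2r}+O(r^{-2}).
\end{equation}
Note that any term $C/k$ is an arbitrarily small multiple of $1/r$ when $d$ is large.

Give $x_i,y_i$ weight $1$, give $t$ weight $2$, and give $z$ weight $0$. A superscript $\ge T$ denotes the submodule generated by the monomials of weight at least $T$. Let $\hat\cO$ be the completed local ring of $\tilde\cX$ at $o$, in the chart $z=1$. The initial forms $x_iy_i-t$ of the $F_i$ form a regular sequence, so they define the associated graded ring of $\hat\cO$. Hence every element of $\hat\cO$ has a unique expansion
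\begin{equation}\label{expansion}
\sum_{u\in\ZZ^n}c_u\bx^u,\qquad c_u\in R_m,\qquad \bx^u=\prod x_i^{(u_i)_+}y_i^{(-u_i)_+}.
\end{equation}
It is invariant exactly when only exponents $u\in M$ occur. Moreover
\begin{equation}\label{jets}
A_j/A_j^{\ge T}=\hat\cO/\hat\cO^{\ge T}\qquad\text{for }T\le j-d.
\end{equation}

\subsection{Localizing the height}

For a function $g\colon\RR^n\to[0,\infty]$ put
$$V(T)=\int_{\RR^n}\min\Big(g(u),\frac{T-\|u\|}2\Big)_+du,\qquad
\Sigma(T)=N\sum_{u\in M}\min\Big(\lceil g(u)\rceil_m,\frac{T-\|u\|}2\Big)_+ .$$
We write $\tilde\ell=N\ell(\Lambda)$ and $\tilde e=Ne(\Lambda)$.

\begin{prop}\label{p-local}
There are $\delta,\epsilon>0$ and a smooth nonincreasing function $\theta$, equal to $1$ on $(-\infty,\epsilon]$ and to $0$ on $[\frac1{10},\infty)$, all depending only on $n$, with the following property. Let $d$ be large and $r\ge r_0(d)$. For every normalized $R_m$-lattice $\Lambda$ there is $g\colon\RR^n\to[0,\infty]$ such that $\|u\|+2g(u)$ is convex,
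$$V(k/2)\le\tilde e,\qquad \Sigma(k/2)\le\tilde\ell,$$
and, for the probability measure $d\mu(T)=-d\theta(T/k)$,
\begin{equation}\label{local}
Nh(\Lambda)\ge\int\big(\Sigma(T)-V(T)\big)\,d\mu(T)+\frac\delta r\,\tilde e .
\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1: reduction modulo $p$.}
The conclusion involves $\Lambda$ only through $m$, $\ell$ and $e$. Since $\Lambda\supset\tau^j\Lambda_0$ for some $j$, it is generated by forms with coefficients in $\CC[\tau]$. Spread out the family, these forms and the blow-up over a finitely generated $\ZZ$-algebra, and specialize at a general closed point. This preserves $\ell$, $e$, the normalization of $\Lambda$, and the conclusions of Lemma \ref{l-family}. So for the rest of the proof we replace $\CC$ by $\overline{\mathbb F}_p$, with $p\ne N$.

Let $D$ now be the divisor on the normalized blow-up of $I\cO_{\tilde\cX}$, and let $v$ run over the valuations of its components. Put
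$$A_j(\sigma)=\{f\in A_j: v(f)\ge\sigma v(D)\text{ for all }v\},\qquad
\tilde e(s)=\frac1{m\,n!}\int_0^sD\cdot(\cL-s'D)^n\,ds'.$$
Then $\tilde e(1)=\tilde e$. As $\cL$ and $\cL-D$ are nef, asymptotic Riemann--Roch gives
\begin{equation}\label{RR}
\tfrac1m\dim A_{bk}/A_{bk}(bs)=b^{n+1}\tilde e(s)+o(b^{n+1})\qquad(s=\tfrac12,1;\ b\text{ even}).
\end{equation}

The numbers $\alpha_j=D\cdot\cL^{n-j}\cdot(\cL-D)^j$ are nondecreasing in $j$, by the Hodge index theorem for vertical divisors. We have $\alpha_0=0$, because $\Lambda$ is normalized and the special fiber is integral. Thus
$$D\cdot(\cL-sD)^n=\sum_{j=1}^n(\alpha_j-\alpha_{j-1})\sum_{i\ge j}\binom nis^i(1-s)^{n-i}$$
is a nonnegative combination of $n$ fixed polynomials, each strictly increasing on $[0,1]$. Hence there is $\delta_0=\delta_0(n)\in(0,1)$ with
\begin{equation}\label{half}
2\tilde e(\tfrac12)\le(1-\delta_0)\tilde e .
\end{equation}
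Since $\int_0 ds/s$ diverges, we can choose $\epsilon$ and $\theta$ so that $|s\theta'(s)|\le\delta_0/24$.

\smallskip
\emph{Step 2: the function $g$.}
For $0\ne f\in\hat\cO$, take the terms of least weight in \eqref{expansion}, and among them the term $t^a\bx^u$ with $u$ lexicographically largest. Put $\nu(f)=(u,\|u\|+2a)$. This is additive on products. Therefore the closure $\Gamma$ of
$$\bigcup_{b\ge1}\tfrac1b\,\nu\big(A_{bk}(b)\setminus0\big)$$
is convex. It is stable under increasing the last coordinate, so it is the epigraph of a convex function $\|u\|+2g(u)$ with $g\ge0$.

For large $j$, the module $A_k(1)$ contains $\tau^jz^k$, $\tau^{j+1}z^k$ and all $\tau^jx_iz^{k-1}$. So the semigroup of pairs $(b,\nu(f))$ generates the product of $\ZZ$ with the value group of $\nu$. By \cite[Theorem 1.6]{KK}, if $Q$ is a compact subset of the interior of $\Gamma$ and $b$ is large, then every point of the value group in $bQ$ is attained on $A_{bk}(b)$. Counting the values that are not attained, and using \eqref{jets}, we get
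\begin{equation}\label{near}
\tfrac1m\dim A_{bk}\big/\big(A_{bk}(b)+A_{bk}^{\ge bT}\big)=b^{n+1}V(T)+o(b^{n+1}).
\end{equation}
By monotonicity this is uniform for $T\le k/2$. In particular $V(k/2)\le\tilde e$.

Since $\nu(\Lambda\setminus0)\subset\Gamma$, the monomials $t^a\bx^u$ of weight less than $T$, with $u\in M$ and $a<g(u)$, are linearly independent modulo $\Lambda+\Lambda_0^{\ge T}$. So for $T\le k/2$,
\begin{equation}\label{split}
\tilde\ell\ge\Sigma(T)+N\ell^T,\qquad\text{where }\ \ell^T=\tfrac1m\dim(\Lambda+\Lambda_0^{\ge T})/\Lambda .
\end{equation}
It remains to bound $\ell^T$ from below for $\epsilon k\le T\le k/10$.

\smallskip
\emph{Step 3: Frobenius powers.}
Let $q$ be a power of $p$, and put
$$T'=T+2n+2,\qquad C_1=(2n+1)N^2+nc,\qquad \sigma=\lfloor q(1-C_1/T)\rfloor .$$
Let $m\varphi(j,\sigma')$ be the dimension of the image of $A_j^{\ge qT'}$ in $A_j/A_j(\sigma')$. We claim that
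\begin{equation}\label{frob}
q^{2n+1}N\ell^T\ge\sum_{i\in\{0,\dots,q-1\}^n}\varphi(j_i,\sigma),\qquad j_i=q(k-N)-d\|i\| .
\end{equation}

For $N\le l\le N+2n$ and each character $\chi$ of $G$, choose a general form $f_{l,\chi}$ of degree $l$ and character $\chi$. At a point not fixed by $G$, two coordinates of different $G$-weight are nonzero, and their monomials of degree $l$ realize all characters. Likewise the monomials $x_j^bz^{l-b}$ with $b<N$ realize all characters, as do the $y_j^bz^{l-b}$. Hence $v(f_{l,\chi})\le Nv(\fm)$ for every $v$.

Let $f$ be the product of all $f_{l,\chi}$. Let $\fa\subset S$ be generated by the $F_i$ and lifts of $\Lambda$, and let $\fb=(\fa:f)$. Multiplying each isotypic part of $S_{k-l}$ by the appropriate $f_{l,\chi}$, we see that the image of $S_{k-l}^{\ge T}$ in $S/\fb$ has dimension at most $Nm\ell^T$.

Every monomial of $S_{q(k-N)}^{\ge qT'}$ can be written as $\mathbf m_0\mathbf m_1^q$. Here $\mathbf m_0$ is one of the $q^{2n+1}$ monomials in $\tau,x,y,z$ with exponents less than $q$ and degree divisible by $q$, and $\mathbf m_1\in S^{\ge T}_{k-l}$ with $l=N+\deg\mathbf m_0/q$. So the image of $S_{q(k-N)}^{\ge qT'}$ in $S/\fb^{[q]}$ has dimension at most $q^{2n+1}Nm\ell^T$.

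For each $i$ choose a subspace $U_i\subset S_{j_i}^{\ge qT'}$ of dimension $m\varphi(j_i,\sigma)$ that injects into $A_{j_i}/A_{j_i}(\sigma)$. Write $F^i=\prod F_l^{i_l}$. To prove \eqref{frob}, it suffices to show that a relation
$$\sum_iF^is_i\in\fb^{[q]},\qquad s_i\in U_i,$$
forces all $s_i$ to vanish. Suppose not, and take $i$ with $s_i\ne0$ and $\|i\|$ minimal.

Fix $v$. By Lemma \ref{l-family} some Jacobian minor $J$ has $v(J)\le c\,v(\fm)$. Cramer's rule gives polynomial vector fields $\xi_l$ with $\xi_l(F_j)=J\delta_{jl}$. Define a homomorphism $S\to S[\varepsilon_1,\dots,\varepsilon_n]$ over $R_m$ by sending each coordinate $w$ to $w+\sum\varepsilon_l\xi_l(w)$. It has two properties:
\begin{itemize}
\item it maps $\fb^{[q]}$ into the ideal $(\fb^{[q]},\varepsilon_1^q,\dots,\varepsilon_n^q)$;
\item modulo $(F_1,\dots,F_n)$, it maps $F_l$ to $J\varepsilon_l$ plus terms of higher order in $\varepsilon$.
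\end{itemize}
Apply it to the relation and take the coefficient of $\varepsilon^i$. This gives $J^{\|i\|}s_i\in\fb^{[q]}A$, hence $f^qJ^{\|i\|}s_i\in\fa^{[q]}A$. Therefore
$$v(s_i)+qC_1v(\fm)\ge q\,v(D).$$
Since $t\in\fm^2$ at $o$, we also have $v(s_i)\ge qTv(\fm)$. Together these give $v(s_i)\ge\sigma v(D)$. This holds for all $v$, which contradicts the choice of $U_i$. So \eqref{frob} is proved.

\smallskip
\emph{Step 4: estimating $\varphi$.}
The function $\varphi(j,\sigma')$ is nondecreasing in $j$, as one sees by multiplying by a general linear form.

For $j\le qk$ it is also convex in $\sigma'$, up to an error $O(q^n)$. Indeed, let $\sigma_1=(1-s)\sigma_0+s\sigma_2$ with $\sigma_0<\sigma_2$ and $0\le s\le1$, and put $Q_a=A_j^{\ge qT'}\cap A_j(\sigma_a)$. Choose a basis $(w_l)$ of $Q_0$ such that $(\tau^{c_l}w_l)$ is a basis of $Q_2$. Then $\tau^{\lceil sc_l\rceil}w_l\in Q_1$, and the rank is $O(q^n)$.

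Fix $i$, and put $\eta=d\|i\|/(qk)$ and $\vartheta=1-C_1/T-\eta$. For $d$ and $r$ large we have $\eta\le2/r$ and $T'/\vartheta\le(1+3/r)T\le k/2$. Let $b$ be the largest even integer at most $q\vartheta$. Then $bk\le j_i$ and $b\le\sigma$. Hence
$$\varphi(j_i,\sigma)\ge\varphi(bk,b)+\frac{2(\sigma-b)}b\big(\varphi(bk,b)-\varphi(bk,b/2)\big)-O(q^n).$$
Put $W=V(T'/\vartheta)\in[0,\tilde e]$. By \eqref{RR}, \eqref{half} and \eqref{near}, up to an error that tends to zero uniformly in $i$ as $q\to\infty$,
\begin{align*}
q^{-n-1}\varphi(j_i,\sigma)
&\ge\vartheta^{n+1}(\tilde e-W)+\eta\vartheta^n\big((1+\delta_0)\tilde e-2W\big)\\
&\ge\tilde e-W-(n-\delta_0)\eta\,\tilde e+(n-1)\eta W-C(k^{-1}+r^{-2})\tilde e .
\end{align*}
We drop the term $(n-1)\eta W\ge0$. The mean of $\eta$ over $i$ tends to $\frac{nd}{2k}=\frac1{2r}+\frac{2n+1}{2k}$. So \eqref{frob} yields
$$N\ell^T\ge\Big(1-\frac{n-\delta_0}{2r}-\frac Ck-\frac C{r^2}\Big)\tilde e-V\big((1+\tfrac3r)T\big).$$
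Finally, by the choice of $\theta$,
$$\int\Big(V\big((1+\tfrac3r)T\big)-V(T)\Big)d\mu
=\int\Big(\theta\big(\tfrac{w}{(1+3/r)k}\big)-\theta\big(\tfrac wk\big)\Big)dV(w)\le\frac{\delta_0}{8r}\,\tilde e .$$
Integrating \eqref{split} against $\mu$ and using \eqref{lambda}, we obtain \eqref{local} with $\delta=\delta_0/4$.
\end{proof}

\subsection{Sums and integrals}

\begin{proof}[Proof of Theorem \ref{t-main}]
Fix $m$, put $\rho=\sqrt r$, and take a sequence of normalized $R_m$-lattices with $r\to\infty$ and $h\le0$. It suffices to show that $\liminf\rho^{1-n}h\ge0$ along a subsequence. Let $g$ be given by Proposition \ref{p-local}. Since $h\le0$ and $\lambda\le1$, we have $\tilde\ell\le\tilde e$.

\smallskip
\emph{Step 1: $g$ is Lipschitz.}
Put $f=\|u\|+2g$. The integrand of $V(T)$ equals
$$\frac12\int_0^T\big(\mathbf 1_{\|u\|\le w}-\mathbf 1_{f(u)\le w}\big)\,dw .$$
Counting points of $M$ in these convex sets gives $\Sigma(T)\ge V(T)-Ck^n$ for $T\le k$. By \eqref{local}, $\tilde e\le Crk^n\le Ck^{n+1}/d$.

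Suppose $f(x)>k/2$ at a point with $\|x\|\le k/4$. Then $f>k/2$ on an open half-space whose boundary contains $x$, so $V(k/2)\ge k^{n+1}/C$. For large $d$ this is impossible. Thus $0\le f\le k/2$ on $\|u\|\le k/4$. By convexity $g$ is $C$-Lipschitz on $\|u\|\le k/8$. With $\Omega=\{u\in M:\|u\|\le k/9\}$, we also get
\begin{equation}\label{mass}
N\sum_{\Omega}g\le\tilde e,\qquad \int_{\|u\|\le k/4}g\le\tilde e,\qquad g(0)^{n+1}\le C\tilde e .
\end{equation}

Put $\Psi(u,a)=\int_0^a\theta\big((\|u\|+2s)/k\big)\,ds$. This vanishes for $\|u\|\ge k/10$. Define
$$\cE(\psi)=N\sum_{u\in M}\psi(u)\Psi(u,g(u))-\int\psi(x)\Psi(x,g(x))\,dx,$$
$$\cR=N\sum_{u\in M}\big(\Psi(u,\lceil g(u)\rceil_m)-\Psi(u,g(u))\big)\ge0 .$$
Then \eqref{local} reads
\begin{equation}\label{local2}
Nh\ge\cE(1)+\cR+\frac\delta r\tilde e .
\end{equation}

\emph{Step 2: interpolation.}
A basis $E=(\mathbf e_1,\dots,\mathbf e_n)$ of $M$ tiles $\RR^n$ by parallelepipeds, which we call cells. Let $x^1,\dots,x^n$ be the coordinates in this basis, and put
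$$B_E(x)=\prod_j(1-|x^j|)_+,\qquad \Delta_E=\sum_j\partial_{\mathbf e_j}^2 .$$
The function $g$ is convex on each closed orthant. So if a cell containing $x$ lies in an orthant, then
\begin{equation}\label{interp}
g(x)\le\bar g(x):=\sum_{u\in M}B_E(x-u)g(u).
\end{equation}
For smooth $\psi$, Taylor's formula gives
\begin{equation}\label{taylor}
\psi*B_E=N\psi+O(|\nabla^2\psi|),\qquad \psi*B_E=N\big(\psi+\tfrac1{12}\Delta_E\psi\big)+O(|\nabla^3\psi|),
\end{equation}
where the derivatives are bounded over the adjacent cells.

Since $a_j$ is invertible modulo $N$, forgetting the $j$-th coordinate maps $M$ onto $\ZZ^{n-1}$. So there is a basis $E_j$ whose coordinates include all $x_i$ with $i\ne j$. Every cell of $E_j$ that misses $\{x_j=0\}$ lies in an orthant.

Fix a smooth $\zeta\colon\RR^n\to[0,1]$ that is $0$ for $|x|\le1$ and $1$ for $|x|\ge2$. Let $\psi$ be $1$, $\zeta(x/R)$ or $1-\zeta(x/R)$, with $R\ge1$. We claim that
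\begin{equation}\label{hardy}
\cE(\psi)\ge-C-\frac Ck\tilde e-C{\sum}'\frac{g(u)}{1+|u|^2},
\end{equation}
where the sum is over the $u\in\Omega$ within distance $C$ of the support of $\psi$.

Take a partition of unity $\pi_0,\dots,\pi_n$ with $|\nabla^i\pi_j|\le C(1+|x|)^{-i}$ for $i=1,2$. We arrange that $\pi_0$ has compact support and that, for $j\ge1$, inequality \eqref{interp} holds for $E_j$ on the support of $\pi_j$. Then $\cE(\pi_0\psi)\ge-C(1+g(0))$, and this term vanishes unless the support of $\psi$ meets that of $\pi_0$.

For $j\ge1$, note that $\Psi$ is nondecreasing in $a$ and satisfies
$$\Psi\le a,\qquad|\partial_a^2\Psi|\le C/k,\qquad|\Psi(x,a)-\Psi(u,a)|\le Ca|x-u|/k.$$
As $g$ is nonnegative and Lipschitz, $\sum_u B_{E_j}(x-u)(g(u)-\bar g(x))^2\le C\bar g(x)$ for $\|x\|\le k/10$. On the support of $\pi_j$ we therefore have
$$\Psi(x,g(x))\le\sum_{u\in\Omega}B_{E_j}(x-u)\Big(\Psi(u,g(u))+\frac Ckg(u)\Big).$$
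Integrate against $\pi_j\psi$, and use \eqref{taylor} and \eqref{mass}. This proves \eqref{hardy}. We take $d$ so large that $C/k\le\delta/(4r)$ in it.

\smallskip
\emph{Step 3: the rescaled limit is piecewise affine.}
Apply \eqref{hardy} with $\psi=1$. For a large constant $C_2$, the terms with $|u|\ge C_2\rho$ contribute at most $\delta\tilde e/(4r)$. For the other terms we use the Lipschitz bound and $n\ge3$. Then \eqref{local2} gives
$$\frac{\delta}{2\rho^2}\,\tilde e+\cR\le C\big(g(0)+\rho\big)\rho^{n-2}.$$
Together with \eqref{mass}, this implies
$$g(0)\le C\rho,\qquad\tilde e\le C\rho^{n+1},\qquad\cR\le C\rho^{n-1}.$$
Along a subsequence, $g(\rho x)/\rho$ converges locally uniformly to a Lipschitz function $g_\infty\ge0$. It is integrable, and $\|x\|+2g_\infty$ is convex.

Since $k\ge\rho^2$, on any ball $|u|\le R\rho$ we have $\Psi(u,a)=a$ for $a\le g(u)+1$, once $r$ is large. So the bound on $\cR$ says that the mean of $\lceil g\rceil_m-g$ over the points of $M$ in this ball tends to zero.

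Let $\mathbf e\in M$, and let $u\in M$ be nearest to $\rho x$. By convexity, $g(u+\mathbf e)-g(u)\to\partial_{\mathbf e}g_\infty(x)$ for almost every $x$. On the other hand, the distance from this difference to $\frac1m\ZZ$ tends to zero locally in measure. \emph{Because $m$ is fixed}, it follows that $\nabla g_\infty\in\frac1mM^*$ almost everywhere. The gradient is bounded, so it takes finitely many values. Thus $\|x\|+2g_\infty$ is the maximum of finitely many affine functions.

\smallskip
\emph{Step 4: the creases.}
Let $\psi\ge0$ be smooth with compact support in $\RR^n\setminus0$, and let $\Delta$ be the Euclidean Laplacian. We claim that
\begin{equation}\label{crease}
\liminf\rho^{1-n}\cE\big(\psi(\cdot/\rho)\big)\ge-\frac1{12}\int g_\infty\,\Delta\psi .
\end{equation}

Take a finite polyhedral decomposition that refines the orthants and on whose pieces $g_\infty$ is affine. The Hessian $\nabla^2g_\infty$ is a measure, carried by the faces of codimension one and giving no mass to smaller faces. On such a face it equals $(\xi\otimes\xi)\varsigma$, where $\xi\in M^*$ is the primitive normal and $\varsigma$ is a multiple of surface measure.

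There are two cases. If the face lies in $\{x_i=0\}$, then $\xi=\pm x_i$ has length $1$. Otherwise $\varsigma\ge0$ by convexity, and $|\xi|\ge1$ by hypothesis. Let $E$ be a basis of $M$ having $\xi$ as a coordinate. In both cases, near an interior point of the face,
\begin{equation}\label{compare}
\Delta_Eg_\infty=\varsigma\le|\xi|^2\varsigma=\Delta g_\infty .
\end{equation}
In both cases, too, \eqref{interp} holds for $E$ on the $\rho$-dilate of a small ball around this point, when $\rho$ is large. Near an interior point of a piece of dimension $n$, any basis has these two properties.

Let $U$ be a neighborhood of the faces of codimension at least two. Around each nonzero point of these faces, choose a small closed ball inside $U\cap\{x_j\ne0\}$ for some $j$, and use the basis $E_j$ there.

By a partition of unity, write $\psi$ as a finite sum of functions $\psi_a\ge0$ supported in the chosen balls, with bases $E(a)$. By \eqref{interp} and \eqref{taylor},
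$$\liminf\rho^{1-n}\cE\big(\psi_a(\cdot/\rho)\big)\ge-\frac1{12}\int g_\infty\,\Delta_{E(a)}\psi_a=-\frac1{12}\int\psi_a\,\Delta_{E(a)}g_\infty .$$
Summing over $a$ and using \eqref{compare}, we obtain \eqref{crease} up to an error $C\int_U\psi\,|\nabla^2g_\infty|$. This error tends to zero as $U$ shrinks.

\smallskip
\emph{Step 5: conclusion.}
For $R\ge2$ put $\psi=\zeta(Rx)-\zeta(x/R)$. Since $g_\infty$ is locally bounded and integrable,
$$\Big|\int g_\infty\Delta\psi\Big|\le C(R^{2-n}+R^{-2}).$$
Write $1=\big(1-\zeta(Rx/\rho)\big)+\psi(x/\rho)+\zeta\big(x/(R\rho)\big)$. Apply \eqref{crease} to the middle term and \eqref{hardy} to the other two. The terms $C\tilde e/k$ are absorbed by $\delta\tilde e/r$ in \eqref{local2}. With the bounds of Step 3 we get
$$\liminf\rho^{1-n}Nh\ge-C(R^{2-n}+R^{-2}).$$
Letting $R\to\infty$ finishes the proof.
\end{proof}

\section{Examples}\label{s-ex}

\subsection{Hypersurfaces}

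We prove Theorem \ref{t-hyper}; this subsection is independent of Section \ref{s-fixed}. Put $a=n+2$. Let $F_d$ be a general form of degree $d$ in $x_1,\dots,x_n,z$, and let $\cX\subset\PP^{n+1}\times\mathbb A^1$ have the affine equation
$$x_1^{a-1}+\dots+x_n^{a-1}+z^a+t^{a(a-1)}+F_d(x,z)=0 .$$
By Bertini's theorem, $\cX_0$ is smooth away from the origin. So the nearby fibers are smooth, and they are asymptotically Chow stable by \cite{Don}. We discard the other singular fibers.

\medskip
\noindent\emph{The KSBA limit.}
Let $\cY\to\cX$ be the weighted blow-up of the origin with weights $a$, $a-1$, $1$ on $x_i$, $z$, $t$, and let $E$ be the exceptional divisor. For $n=2$ it is a K3 tail, of the kind found for Horikawa surfaces in \cite{GPSZ}.

Substitute $x_i=s^aX_i$, $z=s^{a-1}Z$, $t=sT$. Since $d>a$, near $E$ the variety $\cY$ is the quotient by $\CC^*$ of
$$X_1^{a-1}+\dots+X_n^{a-1}+Z^a+T^{a(a-1)}+s(\cdots)=0,\qquad(X,Z,T)\ne0 .$$
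Along $s=0$ this hypersurface is smooth, and $\{sT=0\}$ has normal crossings. The stabilizers have order dividing $a$ and are trivial outside $\{s=T=0\}$. So $(\cY,\cY_0)$ is log canonical and $aE$ is Cartier.

The weights add up to $a(a-1)$, which is the weighted order of the equation. So, with $H$ the hyperplane class, adjunction gives
$$K_\cY=(d-a)H-E .$$
The divisor $aH-a(a-1)E$ is generated by the multiples of $z^a$, $x_i^{a-1}$ and $t^{a(a-1)}$. Thus $H-(a-1)E$ is nef. Since $H-\varepsilon E$ is relatively ample for small $\varepsilon>0$ and $d-a\ge1$, the divisor $K_\cY$ is relatively ample. Hence $\cY$ is KSBA-stable.

\medskip
\noindent\emph{A twist lowers the height.}
Let $r=ac$ with $c$ large, and apply Section \ref{s-height} to $\cX$ and $\cL=\cO(r(d-a))$. Let $\Lambda_j\subset\Lambda_0$ consist of the sections of weighted order at least $j$. Then $\Lambda_r=H^0(\cY,rK_\cY)$ defines the KSBA limit.

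The associated graded ring at the origin is $\CC[x,z,t]/(\sum x_i^{a-1}+z^a+t^{a(a-1)})$. Its part of degree $j$ has dimension asymptotic to $a^{1-n}j^n/n!$. The base ideals of $\Lambda_r$ and $\Lambda_{r-1}$ are supported at the origin. The first pulls back to $\cO_\cY(-rE)$, and the $q$-th power of the second has weighted order at least $q(r-1)$. Therefore
$$e(\Lambda_r)=\frac{a^{1-n}r^{n+1}}{(n+1)!},\qquad e(\Lambda_{r-1})\ge\frac{a^{1-n}(r-1)^{n+1}}{(n+1)!}.$$

The quotient $\Lambda_{r-1}/\Lambda_r$ has as a basis the monomials $x^uz^it^b$ of weight $ac-1$ with $0\le i<a$. For given $i$, these correspond to the $u$ with $\|u\|\le c-\max(i,1)$. So its dimension is
$$P=\binom{n+c-1}n+\sum_{i=1}^{n+1}\binom{n+c-i}n .$$
Expanding in $c$, we find
$$n!\,P=ac^n-nc^{n-1}+n(n-1)\beta\,c^{n-2}+O(c^{n-3}),\qquad
\beta=\frac{n^2-n+2}8+\frac{(n^2-1)a}{24}.$$
The Hilbert polynomial of a hypersurface gives
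$$\lambda=1-\frac n{2r}+\frac{n(n-1)\gamma}{r^2}+O(r^{-3}),\qquad\gamma=\frac18+\frac{d^2-a}{24(d-a)^2}.$$
In $h(\Lambda_r)-h(\Lambda_{r-1})=P-\lambda\big(e(\Lambda_r)-e(\Lambda_{r-1})\big)$ we insert the estimates for $e$. The terms of order $c^n$ and $c^{n-1}$ cancel, and we are left with
$$h(\Lambda_r)-h(\Lambda_{r-1})\ge\frac{c^{n-2}}{a\,(n-2)!}\Big(a\beta-\gamma-\frac16-\frac n{4(n-1)}\Big)+O(c^{n-3}).$$
Since $d/(d-a)\le a+1$ and $a\ge4$,
$$\gamma+\frac16+\frac n{4(n-1)}\le\frac{(a+1)^2+19}{24}<2+\frac{3a^2}{24}\le a\beta .$$
By Proposition \ref{p-min}, $(\cY_0,rK_\cY|_{\cY_0})$ is Chow unstable for all large multiples $r$ of $a$. Theorem \ref{t-WX}, applied to $\cY$ and its base changes, now proves Theorem \ref{t-hyper}.\qed

\subsection{Cyclic quotients}

We prove Theorem \ref{t-base}. Let $n\ge300$, and let $\beta_n$ be the volume of the Euclidean unit ball in $\RR^n$.

\medskip
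\noindent\emph{The group.}
We use the classical Minkowski--Hlawka averaging argument. Stirling's formula gives $\beta_n\le(\pi n)^{-1/2}(2\pi\mathrm e/n)^{n/2}$. Choose a prime $N$ between $1/(8\beta_n)$ and $1/(4\beta_n)$. Then $N>n^2$. Since $(2\pi\mathrm e)^2<292$,
\begin{equation}\label{sparse}
(N/\beta_n)^{2/n}\ge\Big(\frac n{2\pi\mathrm e}\Big)^2\ge n+2 .
\end{equation}

Take $(a_i)\in(\ZZ/N)^n$ uniformly at random. A nonzero vector of $M^*$ of length less than $1$ has the form $w/N$, where $w\in\ZZ^n$, $|w|<N$, and $w\equiv j(a_i)$ for some $j\not\equiv0$. The probability that such a vector exists is at most
$$N^{1-n}\beta_n\big(N+\tfrac12\sqrt n\big)^n\le2N\beta_n\le\tfrac12 .$$
The probability that some $a_i$ vanishes is at most $n/N<\frac12$. So we can fix nonzero $a_i$ satisfying the hypothesis of Theorem \ref{t-main}.

\medskip
\noindent\emph{A convex function.}
On $[0,\infty)^n$ let $\Phi_0=\prod(1+s_i)^{-3}$. Its Hessian is at least $3\Phi_0\operatorname{diag}\big((1+s_i)^{-2}\big)$. Hence
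$$\int(\det\nabla^2\Phi_0)^{1/n}\ge3(2+2/n)^{-n}>2^{-n}.$$
Fix a compact cube $Q\subset(0,\infty)^n$ over which the integral already exceeds $2^{-n}$.

Let $\Phi=\phi\circ\Phi_0$, where $\phi$ is smooth and convex, vanishes near $0$, and has $\phi'=1$ on $[\frac12\min_Q\Phi_0,\infty)$. Then $\Phi$ is smooth, convex and compactly supported on $[0,\infty)^n$, and
$$\int\Delta\Phi=-\sum_i\int_{s_i=0}\partial_i\Phi\le6n\,2^{-n}.$$
Thus
\begin{equation}\label{gain}
\frac1{12}\int\Delta\Phi<\frac n2\int_Q(\det\nabla^2\Phi)^{1/n}.
\end{equation}
This inequality is preserved when $\Phi$ is multiplied by a positive constant, so we may assume $-\frac14\le\partial_i\Phi\le0$. The ratios of the partial derivatives are bounded where they are nonzero. Choose a multiple $\kappa$ of $N$ with $4|\partial_i\Phi|\le\kappa|\partial_j\Phi|$ for all $i,j$. Finally choose $d$ as in Theorem \ref{t-main}. This fixes the family \eqref{family}.

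\begin{prop}\label{p-upper}
There is $c_0>0$ such that, for all large $r$, some lattice over some $R_m$ has $h\le-c_0\,r^{(n-1)/2}$.
\end{prop}

\begin{proof}
Let $\rho=\varepsilon\sqrt r$, with $\varepsilon>0$ to be fixed. Write $\bar u=(|u_1|,\dots,|u_n|)$, and put $g(u)=\rho\,\Phi(\bar u/\rho)$. Let $\Lambda\subset\Lambda_0$ consist of the sections whose expansion \eqref{expansion} satisfies $\val(c_u)\ge g(u)$ for all $u\in M$.

\smallskip
\emph{The colength.}
If $m$ is large in terms of $r$, then $\ell(\Lambda)\le\sum_Mg+1$. We have
$$N\sum_Mg=\sum_\chi\sum_{u\in\ZZ^n}\chi(u)g(u),$$
where $\chi$ runs over the characters of $\ZZ^n/M$. A nontrivial $\chi$ is nontrivial on each coordinate vector. Summing by parts once in each variable shows that it contributes $O(\rho)$. To the trivial character we apply the Euler--Maclaurin formula in each variable. This gives
\begin{equation}\label{upper}
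N\ell(\Lambda)\le\int g+2^n\rho^{n-1}\Big(\frac1{12}\int\Delta\Phi+o(1)\Big).
\end{equation}

\emph{The multiplicity.}
Call a function
$$\gamma(u)=b-w(u),\qquad w(u)=\sum_i\big(w_i(u_i)_++w_{n+i}(-u_i)_+\big),$$
\emph{admissible} if $0\le w_j\le\frac12$ for all $j$, $2\max w_j\le\kappa\min w_j$, and $\gamma\le g$ on $M$. Let $\hat g$ be the supremum of the admissible functions. It is convex on each orthant.

Define $v_w(\sum c_u\bx^u)=\inf_u\big(\val(c_u)+w(u)\big)$. Products are brought to the form \eqref{expansion} by replacing $x_iy_i$ with $t-P_i$. By the conditions on $w$, this never lowers the $w$-weight of a term. So $v_w(ff')\ge v_w(f)+v_w(f')$. If $\gamma$ is admissible, then $v_w\ge b$ on $\Lambda$, hence $v_w\ge qb$ on $I^q\hat\cO$. Consequently every element of $I^q\hat\cO$ has $\val(c_u)\ge q\,\hat g(u/q)$ for all $u\in\ZZ^n$.

The lattice $\Lambda$ contains every section whose weight exceeds a fixed multiple of $\rho$. In particular, for some $l=O(\rho)$, it contains $x_j^{Nl}A^G_{k-Nl}$ and $y_j^{Nl}A^G_{k-Nl}$. So for large $r$ the ideal $I\cO_{\tilde\cX}$ is supported at $o$. Letting $q\to\infty$, we obtain
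$$Ne(\Lambda)\ge\int\hat g .$$

For $x\in\RR^n$ put $s=\bar x/\rho$. The tangent function $\gamma(u)=g(x)+\nabla\Phi(s)\cdot(\bar u-\bar x)$ is admissible, so $\hat g\ge g$.

Now let $s\in Q$, and modify $\gamma$ by doubling the $n$ slopes $w_j$ belonging to the signs opposite to those of $x$. The function remains admissible, and $\gamma(x)=g(x)$. At points of $M$ outside the closed orthant of $x$, the difference $g-\gamma$ is now bounded below by a positive constant. Let $\dist_s$ be the distance defined by the quadratic form $\nabla^2\Phi(s)$. At points of $M$ inside the orthant, convexity and Taylor's formula give
$$g-\gamma\ge\frac{1-o(1)}{2\rho}\dist_s(x,M)^2,$$
uniformly for $s\in Q$. We may add the right side to $\gamma$ and keep it admissible. So the right side is a lower bound for $\hat g(x)-g(x)$.

For fixed $s$, the proportion of $\RR^n/M$ on which $\dist_s(\cdot,M)\le R$ is at most $\beta_nR^n/\big(N\sqrt{\det\nabla^2\Phi(s)}\big)$. By \eqref{sparse}, the mean of $\dist_s(\cdot,M)^2$ is therefore at least
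$$\frac n{n+2}\Big(\frac N{\beta_n}\Big)^{2/n}\big(\det\nabla^2\Phi(s)\big)^{1/n}\ge n\big(\det\nabla^2\Phi(s)\big)^{1/n}.$$
Since $s$ varies by $O(1/\rho)$ over a fundamental domain of $M$, integration over the $2^n$ orthants gives
\begin{equation}\label{lower}
Ne(\Lambda)\ge\int g+2^n\rho^{n-1}\Big(\frac n2\int_Q(\det\nabla^2\Phi)^{1/n}-o(1)\Big).
\end{equation}

By \eqref{lambda}, \eqref{gain}, \eqref{upper} and \eqref{lower}, there are $c_1,c_2>0$, independent of $\varepsilon$, such that for large $r$
$$Nh(\Lambda)\le-c_1\rho^{n-1}+c_2\,\rho^{n+1}/r=-(c_1-c_2\varepsilon^2)\rho^{n-1}.$$
It remains to take $\varepsilon$ small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-base}]
By Lemma \ref{l-family}, the fibers of $\cX$ over a punctured neighborhood of $t=0$ are canonically polarized manifolds. By Propositions \ref{p-min} and \ref{p-upper}, for large $r$ every semistable lattice has $h\le-c_0r^{(n-1)/2}$. By Theorem \ref{t-main}, for each fixed $m$ and all large $r$, no $R_m$-lattice has height this small. So $m(r)$ takes each value only finitely often.
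\end{proof}

\end{document}
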